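# Extensive chaos with irregular periods in the nonlinear resonance of a layered easy-axis antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** The microwave absorption of $N$ weakly coupled easy-axis antiferromagnetic layers is proved to be chaotic, with a dimension that grows in proportion to $N$. Two models with monochromatic pumping are treated: the two-sublattice Landau–Lifshitz equations and the two-mode equations of the Suhl instability. For an open set of parameters independent of $N$, the attractor has Hausdorff dimension between $2N$ and $3N$. Almost every trajectory near it has at least $(1-\eta)N$ positive Lyapunov exponents, where $\eta>0$ is prescribed. The absorption forms spikes with irregular periods. For each fixed $N$, high dimension and positive entropy are also proved for the time series of the total absorbed power.

## Introduction

Relaxation oscillations of the power absorbed by a magnet have been known since the experiments of Hartwick, Peressini, and Weiss [1]. They were later connected with a route to chaos by "irregular periods" [2] and studied numerically in models of several spin-wave modes [3,4].

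Bogdan, Kobets, and Khats'ko [5] observed such oscillations in the layered easy-axis antiferromagnet $(\mathrm{NH}_3)_2(\mathrm{CH}_2)_4\mathrm{MnCl}_4$. From estimates of the correlation dimension reaching $4.9$, they inferred that the chaos is high-dimensional and that its apparent noise is deterministic. They left the theory open, and proposed two-spin and multimode models as starting points. The later evidence for driven magnets that we know of is also experimental or numerical. It includes chaos in an antiferromagnet driven by spin torque [6], and up to three positive Lyapunov exponents in simulations of ferromagnetic resonance in a nanodisk [7].

Rigorous tools have developed separately. The Shimizu–Morioka system is a normal form for symmetric triple instabilities of equilibria and cycles [8–10]. Capiński, Turaev, and Zgliczyński proved with computer assistance that it has a Lorenz attractor [11]. The instability of such an attractor survives periodic forcing [12]. Kuptsov noted that it also survives in a weakly coupled Lorenz chain, which he studied numerically [13]. Persistence alone does not control the admissible coupling as the chain grows. Nor does it give the dimension of typical motions or of a measured signal. Results uniform in the size are classical for lattices of expanding maps [14], but a Lorenz flow has a neutral direction and an equilibrium inside its attractor.

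In this work we prove that both kinds of model proposed in [5] produce deterministic chaos of arbitrarily high dimension. We first find a Lorenz attractor in a single layer. We then obtain estimates for the stack that are uniform in $N$, and finally transfer them to the absorbed power.

## Theoretical technique

**Model I.** Each layer carries two unit sublattice vectors $\mathbf m_1,\mathbf m_2$. Its energy, in frequency units, is

$$
\begin{aligned}
E={}&H_E\,\mathbf m_1\!\cdot\!\mathbf m_2+H_1m_{1z}m_{2z}+\tfrac12H_0(m_{1z}^2+m_{2z}^2)+\tfrac12K(m_{1y}^2+m_{2y}^2)\\
&-H(m_{1z}+m_{2z})-h\cos\omega t\,(m_{1x}+m_{2x}),
\end{aligned}\tag{1}
$$

with $H_E>0$ and $H_1>H_0>0$. The easy-axis anisotropy field is $H_1-H_0$. Dipolar anisotropy of a square layer has this form: $H_1$ and $H_0$ are proportional to the sums of inverse cubed distances over the opposite and the same sublattice, so that $H_1/H_0=2\sqrt2-1$.

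Adjacent layers interact through $J$ times any fixed smooth function of their spins. Every spin obeys

$$
\dot{\mathbf m}=-\mathbf m\times\partial_{\mathbf m}E_{\rm tot}+\alpha\,\mathbf m\times(\mathbf m\times\partial_{\mathbf m}E_{\rm tot}).\tag{2}
$$

The power $P_j$ absorbed by layer $j$ is the mean of $h\cos\omega t\,(\dot m_{1x}+\dot m_{2x})$ over a pump period. The control parameters are $H,\omega,h,J$.

**Model II.** Each layer carries a uniform mode $A_j$ and a standing spin wave $b_j$, whose frequency is higher by $d>0$. They interact by the second-order Suhl process [15]:

$$
\begin{aligned}
\dot A_j&=-(\gamma+i\Delta)A_j-iT\big(|A_j|^2A_j+2|b_j|^2A_j+b_j^2\bar A_j\big)-i\tilde h-iJ(A_{j-1}+A_{j+1}),\\
\dot b_j&=-(\gamma_1+i\Delta+id)b_j-iT\big(2|A_j|^2b_j+A_j^2\bar b_j+\tfrac32|b_j|^2b_j\big)-iJ(b_{j-1}+b_{j+1}).
\end{aligned}\tag{3}
$$

Missing neighbors are set to zero. We take $T>0$, which is the sign that (1) gives on both resonance branches, by Eq. (9) below. Here $P_j=2\,\mathrm{Re}(-i\tilde h\bar A_j)$, and the control parameters are $\Delta,\tilde h,J$.

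**Definitions.** We observe the system through its map $F$ over a fixed time step, which in Model I is a multiple of the pump period. The Lyapunov exponents of a trajectory are $\liminf n^{-1}\ln\sigma_i(DF^n)$, where $\sigma_i$ are the ordered singular values. Its *limit measures* are the weak limit points of the uniform distributions $e_n$ on its first $n$ points. Dimension means Hausdorff dimension, and "almost every" trajectory refers to phase volume.

We use the following published results.

**(A)** For an open set of $\lambda,\beta>0$, the Shimizu–Morioka system

$$
x_\tau=y,\qquad y_\tau=x(1-z)-\lambda y,\qquad z_\tau=-\beta z+x^2\tag{4}
$$

has a Lorenz attractor [11] in the sense of [16]; see also [17]. We fix one such pair, and write $w=(x,y,z)$ and $\Phi^\tau$ for the flow. The properties needed are these:

- There is a compact trapping region $U$. Its maximal invariant set $\Lambda$ contains a saddle cycle and exactly one equilibrium, the origin $O$.
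- Over $\Lambda$ there is a continuous invariant splitting $E^c\oplus E^s$ into planes and lines. Areas in $E^c$ grow exponentially, and $E^s$ is contracted.
- Trajectories not tending to $O$ cross a section. The return map contracts the leaves of an invariant foliation and expands the distance between them. Its only discontinuity is a leaf in the stable manifold of $O$. Hence every unstable curve in $\Lambda$ meets that manifold.

**(B)** If a continuous subadditive cocycle on a compact space has growth rate at most $a$ for every ergodic measure, then it is at most $(a+o(1))n$ uniformly [18].

**(C)** Entropy is at most the sum of the positive exponents [19]. For a $C^\infty$ diffeomorphism it is upper semicontinuous in the measure [20].

**(D)** For an ergodic measure of a $C^2$ diffeomorphism, the entropy is $\sum d_il_i$. The sum runs over the distinct positive exponents $l_i$, and $d_i$ lies between zero and the multiplicity of $l_i$. The conditional measures on unstable manifolds have dimension $d_u=\sum d_i$. If equality holds in (C), they are equivalent to volume [21].

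**(E)** If the product of the $k$ largest singular values of $DF$ is below one on a compact invariant set, then that set has dimension at most $k$ [22].

Where a compact manifold is required, we cut off the vector field far from the region considered.

## Discussion of main results

Time will be measured by $\tau=\Gamma t$, where $\Gamma$ is of the order of the relaxation rate of the more weakly damped mode. We normalize the power as $\hat P_j=(P_j-P_*)/P_{**}$, with constants supplied by Lemma 1.

Let $3z_*>0$ be the supremum of $z$ on the unstable separatrices of $O$. A *spike* is a rise of $\hat P_j$ from below $z_*$ to above $2z_*$. A *pause* is an interval on which $\hat P_j<z_*$. Spikes are dips of absorption in Model I and peaks in Model II.

**Theorem.** *There are absolute constants $c,\chi>0$ with the following property. Fix $0<\eta<1$ and $L>0$. Consider either*

- *Model I with any $H_E>0$ and $H_1>H_0>0$, with $K>0$ sufficiently small and then $\alpha>0$ sufficiently small; or*
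- *Model II with any $\gamma,T,d>0$ and with $\gamma_1>0$ sufficiently small.*

*Then there is a nonempty open set of control parameters, the same for all $N\ge1$, for which $F$ has a trapping region $V^N$ with these properties.*

*(a) The attractor $\mathcal A=\bigcap_nF^n(V^N)$ has dimension between $2N$ and $3N$.*

*(b) Every trajectory in $V^N$ has at least $cN$ positive Lyapunov exponents.*

*(c) Almost every trajectory has at least $(1-\eta)N$ positive exponents and a limit set of dimension at least $(1-\eta)N$. Each of its limit measures has entropy at least $(1-\eta)\chi N$ per unit $\tau$.*

*(d) For each of these limit measures, at least $(1-\eta)N$ layers produce spikes at a mean rate of at least $c$, and pauses longer than $L$ at a positive rate.*

*If $N$ is fixed before the parameters are chosen, one can also obtain the following.*

*(e) Sample the total power $\sum_jP_j$ at $m$ equally spaced times per step, for a suitable $m$. For almost every trajectory, the resulting delay vectors accumulate on a set of dimension at least $(1-\eta)N$. Rounded to a suitable finite precision, they have positive entropy for each limit measure.*

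The mechanism is as follows. Near the fold of the resonance curve, the amplitude of the pumped mode relaxes slowly. It destabilizes a second, weakly damped mode. The growth of that mode shifts the resonance and removes the instability. The next lemma identifies this cycle with (4).

Fix a large step $\tau_0$. Put $V=U\times[-1,1]$ and $f(w,v)=(\Phi^{\tau_0}w,0)$, and write $u=(u_1,\dots,u_N)$ with $u_j=(w_j,v_j)$. We call the system *$\delta$-close* if

$$
\max_j|F(u)_j-f(u_j)|\le\delta,\qquad\Big\|DF(u)-\bigoplus_jDf(u_j)\Big\|\le\delta,\tag{5}
$$

and if $\hat P_j(\tau;u)$ is within $\delta$ of $z(\Phi^\tau w_j)$ in the $C^1$ norm in $u$ for $0\le\tau\le\tau_0$. The matrix norm is the Euclidean operator norm, and each $u_j$ ranges over a fixed compact neighborhood of $V$.

**Lemma 1.** *For every $\delta>0$, either model, with its small parameters as in the theorem, is $\delta$-close in suitable layer coordinates. This holds on a nonempty open set of control parameters independent of $N$.*

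*Proof. Step 1: a common form.* We shall bring a single layer to the form

$$
\begin{aligned}
\xi'&=-\gamma\xi+D\varphi+R_1,&\varphi'&=-\gamma\varphi-(D+2T\rho)\xi-S_1X^2+R_2,\\
X'&=Y+R_3,&Y'&=\varepsilon^2X-\lambda\varepsilon Y-S_2\xi X+R_4,
\end{aligned}\tag{6}
$$

where

$$
\gamma^2+D^2+2T\rho D=2\gamma\beta\varepsilon,\qquad DS_1S_2<0.\tag{7}
$$

The coefficients $\gamma,D,S_1,S_2$ will have nonzero limits as $\varepsilon\to0$. Give $\varepsilon,X,\xi,\varphi,Y$ the weights $1,\frac32,2,2,\frac52$. The remainders $R_1,\dots,R_4$ will be polynomials with bounded coefficients and with weights at least $4,4,\frac72,\frac92$.

Following the scaling of [8], set

$$
\gamma\xi+D\varphi=\frac{2\gamma\varepsilon^2}{S_2}z,\qquad D\varphi-\gamma\xi=\varepsilon^{5/2}v,\qquad X=c_0\varepsilon^{3/2}x,\qquad Y=c_0\varepsilon^{5/2}y,
$$

with $c_0^2=-2\gamma/(DS_1S_2)$, and let $\tau$ be $\varepsilon$ times the time in (6). Up to the remainders,

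$$
(\gamma\xi+D\varphi)'=-2\gamma\beta\varepsilon\xi-DS_1X^2 .
$$

The derivative of $D\varphi-\gamma\xi$ is the same expression minus $2\gamma(D\varphi-\gamma\xi)$. Thus $w$ obeys (4) with an error $O(\sqrt\varepsilon)$, and $\varepsilon v_\tau=-2\gamma v+O(\sqrt\varepsilon)$. Both errors are bounded in $C^1$ on compact sets. Variation of constants and Gronwall's inequality, applied also to the variational equations, show that the map over time $\tau_0$ tends to $f$ in $C^1$.

In both models, $\xi+i\varphi$ is proportional to $A/A_0-1$. Here $A_0$ is the steady response:

$$
(\gamma+iD)A_0=-i\tilde h,\qquad\rho=|A_0|^2,\qquad D=\Delta+T\rho .
$$

Any $D$ and any $\rho>0$ can be obtained by choosing $\Delta$ and $\tilde h$. The change of $2\,\mathrm{Re}(-i\tilde h\bar A)$ is proportional to $\gamma\xi+D\varphi$, and hence to $z$.

*Step 2: Model II.* Put $A=A_0(1+\xi+i\varphi)$ and $b=A_0(Z+iX)$. Let $s=D+d$ and $\tilde s=s+2T\rho$. The first equation of (3) gives the first line of (6) with $S_1=T\rho$. The second gives

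$$
\dot Z=-\gamma_1Z+sX+2T\rho\,\xi X+\dots,\qquad\dot X=-\gamma_1X-\tilde sZ-2T\rho\,\varphi X+\dots
$$

Set $Y=-\gamma_1X-\tilde sZ$ and $\varepsilon=\Gamma=2\gamma_1/\lambda$. Then $Z$ has weight $\frac52$, and the omitted terms have weight at least $\frac92$. We obtain (6) with $S_2=2\tilde sT\rho$, provided that $s\tilde s=-\varepsilon^2-\gamma_1^2$.

At $\varepsilon=0$, this condition and the equation in (7) are solved by $s=0$, $D=-d$, and $T\rho=(\gamma^2+d^2)/(2d)$. Their Jacobian with respect to $(s,T\rho)$ is $-4dT\rho\ne0$, so the solution continues to small $\varepsilon$. The sign condition holds because $D<0$ and $S_1,S_2>0$.

*Step 3: the coefficients of Model I.* Introduce canonical amplitudes $c_1,c_2$, with $n_i=|c_i|^2$, by

$$
m_{1z}=1-n_1,\quad m_{2z}=n_2-1,\quad m_{1x}+im_{1y}=c_1\sqrt{2-n_1},\quad m_{2x}+im_{2y}=\bar c_2\sqrt{2-n_2}.
$$

Let $W=H_E+H_1-H_0$ and $\omega_0=\sqrt{W^2-H_E^2}$. For $K=h=0$, the quadratic and quartic parts of (1) are

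$$
\begin{aligned}
E_2&=W(n_1+n_2)+H_E(c_1c_2+\text{c.c.})+H(n_1-n_2),\\
E_4&=-\tfrac14H_E(c_1c_2+\text{c.c.})(n_1+n_2)-Wn_1n_2+\tfrac12H_0(n_1-n_2)^2 .
\end{aligned}\tag{8}
$$

Substitute $c_1=a\cosh\vartheta-\bar b\sinh\vartheta$ and $c_2=b\cosh\vartheta-\bar a\sinh\vartheta$, where $C=\cosh2\vartheta=W/\omega_0$ and $C'=\sinh2\vartheta=H_E/\omega_0$. Then $E_2=(\omega_0+H)|a|^2+(\omega_0-H)|b|^2$. With $\Sigma=|a|^2+|b|^2$ and $R=ab+\bar a\bar b$,

$$
n_1-n_2=|a|^2-|b|^2,\qquad n_1+n_2=C\Sigma-C'R,\qquad c_1c_2+\text{c.c.}=CR-C'\Sigma .
$$

Averaging over the phase of $a$ gives $\langle R\rangle=0$ and $\langle R^2\rangle=2|ab|^2$. Since $H_EC=WC'$, we find

$$
\langle E_4\rangle=\tfrac12H_0\big(|a|^2-|b|^2\big)^2-W|a|^2|b|^2.\tag{9}
$$

Now take $H=\omega_0$, the field at which the collinear state loses stability, and allow $K\ge0$. With $c_i=(q_i+ip_i)/\sqrt2$ we have $E_2=\frac12q\cdot Qq+\frac12p\cdot\tilde Qp$, where

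$$
Q=\begin{pmatrix}W+\omega_0&H_E\\H_E&W-\omega_0\end{pmatrix},\qquad
\tilde Q=\begin{pmatrix}W+K+\omega_0&-H_E\\-H_E&W+K-\omega_0\end{pmatrix}.
$$

The kernel of $Q$ is spanned by $e=(-\sinh\vartheta,\cosh\vartheta)$. Define $\tilde e$ by $Q\tilde Q\tilde e=0$ and $e\cdot\tilde e=1$. Then $\tilde Q\tilde e=ke$. Here $k>0$ for $K>0$, because $\tilde Q$ is positive definite, and $k\to0$ as $K\to0$.

Use $q=Xe$, $p=Y\tilde e$ on the zero-frequency plane, and a normal amplitude $a$ on its symplectic complement. These coordinates depend continuously on $K\ge0$, and

$$
E_2=\Omega|a|^2+\tfrac12kY^2,\qquad\langle E_4\rangle=\tfrac12T|a|^4+S|a|^2X^2+\tfrac14S_4X^4+(\text{terms containing }Y).
$$

As $K\to0$ we have $\Omega\to2\omega_0$. By (9), also $T\to H_0>0$ and $S\to-(W+H_0)/2\ne0$. The pump couples to $a$, since the transverse magnetization at $K=0$ is $\sqrt2e^{-\vartheta}(a+\bar b)$ to first order.

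The linear damping is $-\alpha\nabla E_2$ in the coordinates $(q,p)$. Its trace on the zero-frequency plane is $-\alpha k|e|^2=-\alpha Ck$. Its trace on the $a$-plane is therefore $-2\alpha\gamma$, where $2\gamma=4W+2K-Ck\to4W$. We choose

$$
\varepsilon=Ck/\lambda,\qquad D=-\gamma,\qquad T\rho=\gamma-\beta\varepsilon,\qquad\Gamma=\alpha\varepsilon .
$$

This satisfies the equation in (7). It is possible because $T>0$.

*Step 4: the limit $\alpha\to0$ at fixed $K$.* Put $H=\omega_0+\alpha H'$, $\omega=\Omega+O(\alpha)$, and $h\propto\alpha^{3/2}\tilde h$. Write $a=\sqrt\alpha\,Ae^{-i\omega t}$ and replace $X,Y$ by $\sqrt\alpha X,\sqrt\alpha Y$. The static energy is even in the amplitudes and the pump term is odd. The equations are therefore smooth in $\alpha$, and invariant under

$$
(A,X,Y,t)\mapsto(A,-X,-Y,t+t_0),\qquad t_0=\pi/\omega .
$$

The terms of order $\alpha$ are polynomials. Their harmonics $e^{in\omega t}$ with $n\ne0$ can be removed by a substitution that differs from the identity by $O(\alpha)$ and preserves the symmetry. Indeed, the operator to be inverted is $in\omega$ plus a nilpotent operator. This leaves

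$$
\begin{aligned}
\dot A&=-\alpha\big[\gamma A+i(\Delta+T|A|^2+SX^2)A+i\tilde h+\dots\big]+O(\alpha^2),\\
\dot X&=kY+\alpha[\dots]+O(\alpha^2),\\
\dot Y&=-\alpha\big[\lambda\varepsilon Y+(2S|A|^2-H')X+S_4X^3+\dots\big]+O(\alpha^2).
\end{aligned}\tag{10}
$$

The dots are Hamiltonian terms from the part of the averaged energy that contains $Y$. The detuning $\Delta$ includes all linear frequency shifts, and we keep it fixed by adjusting $\omega$.

Let $\Pi$ be the map over time $t_0$, followed by the reversal of $X,Y$. Then $\Pi^2$ is the period map. At $\alpha=0$ it has the double multiplier $1$ in $A$ and the double multiplier $-1$ in $(X,Y)$. Divide the $A$-component of its fixed-point equation by $\alpha$. Since $\gamma^2+D^2+2T\rho D\ne0$, the implicit function theorem gives a fixed point $(A_0,0,0)+O(\alpha)$, smooth in $\alpha$ and $H'$.

The two pairs of multipliers are separated, so the derivative at this point splits smoothly into two blocks. Call the second block $-B$. From (10),

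$$
\det B=1-\alpha t_0\lambda\varepsilon+O(\alpha^2),\qquad\det(B-I)=-\alpha t_0^2k(H'-2S\rho)+O(\alpha^2).
$$

A second use of the implicit function theorem gives $H'=2S\rho+O(\alpha)$ for which $\det(B-I)=-(\alpha t_0\varepsilon)^2$ exactly.

Center the coordinates at the fixed point. Define $\hat Y=kY+O(\alpha)(|X|+|Y|)$ by requiring that $B$ send $X$ to $X+t_0\hat Y$. By the Cayley–Hamilton theorem, $B$ sends $\hat Y$ to

$$
\hat Y+t_0\big[\alpha^2\varepsilon^2X-(\alpha\lambda\varepsilon+O(\alpha^2))\hat Y\big].
$$

Finally, write the deviations in $A$, $X$, $\hat Y$ as

$$
A_0(\alpha/k)(\xi+i\varphi),\qquad(\alpha/k)^{1/2}X_{\rm new},\qquad\alpha(\alpha/k)^{1/2}Y_{\rm new}.
$$

Three nonlinear terms contribute at order $\alpha$ in these variables: $X^2$ in the equation for $A$, and $\xi X$ and $X^3$ in the equation for $Y$. The other averaged nonlinear terms contribute $O(\alpha^2)$. The remainders in (10), and the displacement of the fixed point, give nonlinear terms bounded by a constant times $\alpha^2$ times the squared deviation. These are $O(\alpha^3)$ before rescaling and at most $O(\alpha^{3/2})$ after it. The same bounds hold for derivatives.

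Thus $\Pi^2$ is an Euler step of length $2\alpha t_0$ for (6), with an error $O(\alpha^{3/2})$ in $C^1$. The coefficients are

$$
S_1=S,\qquad S_2=4S\rho,\qquad R_1=R_2=R_3=0,\qquad R_4=-S_4X^3 .
$$

In particular $DS_1S_2<0$. As $\alpha\to0$, its iterates converge in $C^1$ to the flow of (6) on bounded time intervals.

Up to a constant factor, the absorbed power is $2\,\mathrm{Re}(-i\tilde h\bar A)$ plus $\alpha$ times a smooth function of $(A,X,Y)$. The first term varies by order $\alpha$ and the second by $O(\alpha^{3/2})$. Hence the normalized power tends to $z$ in $C^1$.

*Step 5: coupling.* Fix a single layer that is $\delta/2$-close. The coupling changes the vector field of each layer by $O(J)$. It changes the derivative by a block-tridiagonal matrix, whose norm is $O(J)$ for all $N$. Apply Gronwall's inequality, first to solutions in the maximum norm and then to the variational equation in the operator norm. This gives $\delta$-closeness for $|J|$ below a bound independent of $N$. Small changes of the other control parameters are handled in the same way. ∎

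## Analysis of the chaotic regime

It remains to prove the theorem for every $\delta$-close system with $\delta$ small.

**Expansion of volumes.** For an ergodic measure on $\Lambda$ other than the point mass at $O$, the flow direction has exponent zero by recurrence. The exponents in $E^c$ are therefore zero and a positive number. At $O$, expansion of areas forces them to be $-\beta$ and the positive eigenvalue.

The divergence of (4) is $-(\lambda+\beta)$. In all cases, then, the exponent in $E^s$ is below $-(\lambda+\beta)$, while those in $E^c$ are at least $-\beta$. By (B), we can fix $\tau_0$ so that, with $M=e^{(\beta+\lambda/2)\tau_0}$,

$$
\|(Df|_{E^c})^{-1}\|\le M,\qquad\|Df|_{E^s}\|\le\frac1{4M},\qquad g:=\ln|\det Df|_{E^c}|\ge5\quad\text{on }\Lambda.\tag{11}
$$

These bounds compare contraction at one point with expansion at any other. This is what allows different layers to be compared.

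Add the $v$-direction to $E^s$. Extend the splitting continuously near $\Lambda\times\{0\}$, extend $g\ge5$ continuously to $V$, and put $G(u)=\sum_jg(u_j)$.

By (5), $V^N$ is trapping. For small $\delta$, after a bounded number of steps, every layer stays in any prescribed neighborhood of $\Lambda\times\{0\}$. We discard these initial steps. Below, $o(1)$ tends to zero with $\delta$ and the size of that neighborhood, uniformly in $N$.

Write tangent vectors as $\zeta=(\zeta^c,\zeta^s)$, with $2N$ components in each part. By (5) and (11), $DF$ is block diagonal up to an error $o(1)$ in norm. For each fixed $0<\theta\le1$ and small error, three facts follow.

1. The cone $\|\zeta^s\|\le\theta\|\zeta^c\|$ is invariant.
2. On $\mathcal A$, vectors outside the cone grow under backward iteration. Hence unstable subspaces lie in the cone.
3. The volume of a $2N$-plane in the cone, measured by its projection on the $c$-part, is multiplied in one step by
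$$
\exp[G(u)+o(1)N].\tag{12}
$$

The last fact uses $\ln|\det(I+Z)|=O(N\|Z\|)$ for small $2N\times2N$ matrices $Z$.

**Proof of (b).** By (12), the $2N$ largest of the numbers $n^{-1}\ln\sigma_i(DF^n)$ have a sum above $4N$ for large $n$. Each is at most a constant $C_1$ independent of $N$. At least $2N/C_1$ of them therefore exceed one. ∎

**Proof of (a).** The matrix $\bigoplus Df$ has $3N$ singular values bounded away from zero, with product $e^{-(\lambda+\beta)\tau_0N}$. The others vanish. Each singular value changes by at most $\delta$, so (E) gives the upper bound.

For the lower bound, take Floquet coordinates $(\phi,a_+,a_-)$ around a saddle cycle of $\Lambda$, with the phase $\phi$ lifted to $\mathbb R$. In the tube $|a_\pm|,|v|\le r_0$, the map $F$ acts in each layer as

$$
\phi\mapsto\phi+\tau_0+R_\phi(u),\qquad a_+\mapsto\kappa a_++R_+(u),
$$

where $\kappa>1$, $R_\phi=O(r_0+\delta)$, and $R_+=O(r_0^2+\delta)$. Choose $r_0$ and then $\delta$ so that $|R_\phi|\le1$, $|R_+|\le(\kappa-1)r_0$, and the new values of $|a_-|,|v|$ are at most $r_0$.

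Prescribe the $2N$ values $\phi^0,a_+^0$. Consider sequences $(u^n)_{n\le0}$ in the product of the tubes that have these values at $n=0$ and satisfy $|\phi^n-\phi^0-n\tau_0|\le|n|$. Make the simultaneous replacements

$$
\phi^{n-1}\leftarrow\phi^n-\tau_0-R_\phi(u^{n-1}),\qquad a_+^{n-1}\leftarrow\kappa^{-1}\big[a_+^n-R_+(u^{n-1})\big],
$$

and replace $(a_-^n,v^n)$ by the corresponding components of $F(u^{n-1})$. In the product topology, this is a continuous map of a compact convex set into itself.

By the Schauder–Tychonoff theorem it has a fixed point, which is a backward trajectory in $V^N$. Its endpoint belongs to $\mathcal A$. A locally Lipschitz projection of part of $\mathcal A$ thus covers an open subset of $\mathbb R^{2N}$. ∎

**Entropy at finite resolution.** The next lemma is a version of the entropy inequality of [23,24] and uses the same method of volume estimates. What we need in addition is a resolution independent of $N$. A *grid* is a partition of $\mathbb R^4$ into equal cubes, and $\mu_j$ is the distribution of layer $j$ under $\mu$.

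**Lemma 2.** *For each $\eta_1>0$ there are $r,\delta>0$, independent of $N$, with the following property. For almost every trajectory, every limit measure $\mu$ satisfies*

$$
h_\mu(F,\mathcal P)\ge\int G\,d\mu-\eta_1N\tag{13}
$$

*for every product $\mathcal P$ of grids with sides at most $r$ and $\mu$-null boundaries.*

*Proof.* Consider the set of points having the same $\mathcal P$-itinerary of length $n$ as a point $u^*$. Slice it by planes parallel to the $c$-space at $u^*$.

At every step, these points lie in a common convex cell. On that cell, $DF$ differs from its value on the trajectory of $u^*$ by an amount that is small with $r$ and $\delta$, uniformly in $N$. By the mean value formula, differences of points in a slice remain in the cone, as do tangent vectors to the slice.

The map $F^{n-1}$, followed by projection on the $c$-space, is therefore injective on the slice, and its image is bounded. Its Jacobian is estimated by (12). Integrating over the slices, we bound the volume of the set by

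$$
C_N\exp\Big[-n\Big(\int G\,de_n(u^*)-\tfrac14\eta_1N\Big)\Big].\tag{14}
$$

Suppose that an invariant measure $\mu$ violates (13) for some $\mathcal P$. Choose a block length whose entropy per symbol is close to $h_\mu(F,\mathcal P)$. If $e_n$ lies in a small neighborhood $\mathcal O$ of $\mu$, the frequencies of these blocks are close to their $\mu$-probabilities. The standard count of words with given block frequencies [25] then allows at most $\exp n[h_\mu(F,\mathcal P)+\eta_1N/4]$ itineraries for large $n$.

Shrink $\mathcal O$ so that $\int G$ varies on it by less than $\eta_1N/4$. By (14), the points with $e_n\in\mathcal O$ have volume at most $C_Ne^{-n\eta_1N/4}$. By the Borel–Cantelli lemma, almost no trajectory has a limit measure in $\mathcal O$. Countably many such neighborhoods cover all the violating measures. ∎

From now on, $\mu$ is a limit measure of a trajectory covered by Lemma 2.

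For an $f$-invariant measure $\nu$, we have $h_\nu(f)\le\int g\,d\nu$. This follows from (C) for ergodic components away from $O$, and the point mass at $O$ has zero entropy. Let $\mathcal E$ be the set of measures giving equality. It is compact by (C). Its measures give no mass to $O$, and almost all their ergodic components belong to $\mathcal E$.

**Lemma 3.** *Let $\mathcal N$ be an open neighborhood of $\mathcal E$ among the probability measures on $V$, and let $\eta_2>0$. For small $\delta$, independent of $N$, all but $\eta_2N$ of the $\mu_j$ lie in $\mathcal N$.*

*Proof.* By semicontinuity, there is $\varkappa>0$ such that $\int g\,d\nu-h_\nu(f)\ge2\varkappa$ for invariant $\nu\notin\mathcal N$. Fix $\eta_1>0$ and any grid side. We claim that, for small $\delta$, each layer has a grid of that side, with null boundary, whose itinerary has entropy $h_j$ satisfying

$$
h_j\le\int g\,d\mu_j+\eta_1,\qquad\text{and}\qquad h_j\le\int g\,d\mu_j-\varkappa\quad\text{if }\mu_j\notin\mathcal N.\tag{15}
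$$

Otherwise, take counterexamples with $\delta\to0$ and $\mu_j\to\nu$. By (5), $\nu$ is $f$-invariant, and the joint distributions of successive states of the layer tend to those generated by $f$ and $\nu$. Translate the grid so that its boundary is null for all these countably many measures. Every block entropy then converges, so $\limsup h_j\le h_\nu(f)$. This contradicts the failure of (15).

Since $h_\mu(F,\mathcal P)\le\sum_jh_j$, inequalities (13) and (15) leave at most $2\eta_1N/\varkappa$ layers outside $\mathcal N$. Choose $\eta_1\le\varkappa\eta_2/2$. ∎

In particular, $\mathcal E$ is nonempty. We put $\chi=\tau_0^{-1}\min_{\nu\in\mathcal E}\int g\,d\nu$.

**Proof of (c).** The entropy bound follows from Lemmas 2 and 3. For the other assertions, define

$$
\Psi_n(u)=\sum_i\max\{\ln\sigma_i(DF^n(u))-n,\,0\},
$$

and define $\psi_n$ in the same way for $f$. The function $\Psi_n$ is the logarithm of the norm of $e^{-n}DF^n$ on the exterior algebra, so it is subadditive.

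For $\nu\in\mathcal E$, exactly one exponent is positive almost everywhere, and it is at least $5$ per step. Hence $n^{-1}\int\psi_n\,d\nu$ decreases along powers of two to $\int g\,d\nu-1$. By Dini's theorem, the convergence is uniform on $\mathcal E$.

Given $\eta_3>0$, choose $n_0$ and then $\mathcal N$ so that $n_0^{-1}\int\psi_{n_0}\le\int g-1+\eta_3/2$ on $\mathcal N$. For the exceptional layers, use $n_0^{-1}\psi_{n_0}\le\max\psi_1$. By (5) and the perturbation bound for singular values, $\Psi_{n_0}=\sum_j\psi_{n_0}(u_j)+o(1)N$. Lemma 3 now gives

$$
\frac1{n_0}\int\Psi_{n_0}\,d\mu\le\int G\,d\mu-(1-\eta_3)N.\tag{16}
$$

Let $l_i^{(n)}=n^{-1}\ln\sigma_i(DF^n)$. Subadditivity and (12) give

$$
\begin{aligned}
\sum_i\max(l_i^{(n)}-1,0)&\le\frac1{n_0}\int\Psi_{n_0}\,de_n+O(N/n),\\
\sum_i\max(l_i^{(n)},0)&\ge\int G\,de_n-o(1)N-O(N/n).
\end{aligned}
$$

Subtract, and use (16) for every limit measure. For all large $n$,

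$$
\sum_i\min\{\max(l_i^{(n)},0),1\}\ge(1-2\eta_3)N .
$$

There are $4N$ terms, so at least $(1-6\eta_3)N$ of the $l_i^{(n)}$ exceed $\eta_3$.

By (D), the entropy of an ergodic component is at most $d_u+\sum\max(l_i-1,0)$, with exponents counted with multiplicity. By subadditivity, the mean of the last sum is at most the left side of (16). Together with (13), this yields

$$
\int d_u\,d\mu\ge(1-\eta_1-\eta_3)N.\tag{17}
$$

The conditional measures of almost all components are carried by the limit set. Its dimension is therefore at least the right side of (17). Taking $\eta_1$ and $\eta_3$ small completes the proof. ∎

**Proof of (d).** Let $\nu\in\mathcal E$ be ergodic. By (D) its support contains an unstable curve, and so by (A) it contains $O$. A typical trajectory comes arbitrarily close to $O$ and leaves again. The support thus contains a full $f$-orbit on one of the two symmetric separatrices.

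It follows that $\nu$ gives positive mass to two open sets:

- the states for which $z$ rises from below $z_*/2$ to above $5z_*/2$ within a suitable absolute time $L_0$;
- the states for which $z<z_*/2$ throughout a time $L+1$.

The mass of an open set is lower semicontinuous, and $\mathcal E$ is compact. Both masses are therefore bounded below on a neighborhood $\mathcal N$ of $\mathcal E$, the first by a constant independent of $L$ and $\eta$. For small $\delta$, the function $\hat P_j$ follows $z$ to within $z_*/2$ over these times. Lemma 3 gives the assertion. ∎

**The measured signal.** Summing over the layers could in principle hide their separate motions. The next lemma excludes this.

For $w\in\Lambda$, let $\mathcal V(w)$ be the space of functions $\tau\mapsto D(z\circ\Phi^\tau)(w)\zeta$ on $[0,\infty)$, with $\zeta\in E^c(w)$. These functions are analytic.

If $w\ne O$, then $x\not\equiv0$, since the other points of the $z$-axis have unbounded backward trajectories. If a variation of $z$ vanishes on an interval, the last equation of (4) forces the variations of $x$, and then of $y$, to vanish. Thus $\dim\mathcal V(w)=2$. Moreover, on compact subsets of $\Lambda\setminus\{O\}$, the largest variation of $z$ over $[0,\tau_0]$ is at least a constant times $|\zeta|$. Along a recurrent trajectory, an exponentially growing vector in $E^c$ therefore produces an unbounded variation of $z$.

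**Lemma 4.** *Let $w(s)$ be a $C^1$ curve in $\Lambda$ whose tangent and the flow direction span $E^c$. Put $z(\tau,s)=z(\Phi^\tau w(s))$, and suppose that $z_s$ is unbounded in $\tau$ for a dense set of $s$. Then, for every finite-dimensional space $\mathcal F$ of analytic functions, there is an $s$ with $\mathcal V(w(s))\cap\mathcal F=\{0\}$.*

*Proof.* Suppose not. On some interval the intersection has constant positive dimension. It then contains a nonzero element $a(s)z_\tau+b(s)z_s$ with continuous $a,b$. On a smaller interval we may assume either $b\equiv1$ or $b\equiv0$.

If $b\equiv1$, integrate over $s$. The function

$$
z(\tau,s_2)-z(\tau,s_1)+\int_{s_1}^{s_2}a\,z_\tau\,ds
$$

belongs to $\mathcal F$, and it is bounded because $\Lambda$ is compact. The bounded functions in $\mathcal F$ form a finite-dimensional subspace, which is closed under pointwise limits. Dividing by $s_2-s_1$ and passing to the limit shows that $z_s$ is bounded for each $s$, a contradiction.

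If $b\equiv0$, the bounded functions $z(\cdot,s)$ lie in the finite-dimensional space of antiderivatives of elements of $\mathcal F$. Their difference quotients give the same contradiction. ∎

**Proof of (e): dimension.** Fix $N$. If the assertion fails, there are counterexamples with $\delta\to0$ and with $m\to\infty$ through powers of two. We may assume that their limit measures $\mu$ converge to a measure $\nu$ on $\Lambda^N$, invariant under the uncoupled map.

Pass to the limit in (13), as in Lemma 3, and let $\eta_1\to0$. This gives $h_\nu\ge\int G\,d\nu$. Since $h_\nu\le\sum_jh_{\nu_j}$, every $\nu_j$ belongs to $\mathcal E$, and equality holds for $\nu$ in (C). By (D), its conditional measures are equivalent to volume on products of $N$ unstable curves. Near typical points, these curves satisfy the assumptions of Lemma 4.

Let $\mathcal G\subset\Lambda^N$ be the set on which $\mathcal V(w_1)+\dots+\mathcal V(w_N)$ has dimension $2N$. It is open, and it is invariant by analyticity. Applying Lemma 4 to the $N$ curves in turn shows that $\mathcal G$ meets every small piece of their product. Hence almost every ergodic component gives $\mathcal G$ positive mass, and $\nu(\mathcal G)=1$.

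Linear independence can be detected by finitely many samples. There are thus a power of two $m_0$ and a compact set $\mathcal K\subset\mathcal G$, with $\nu(\mathcal K)>1-\eta/8$, on which the $m_0$-sample delay map of $\sum_jz_j$ has a differential injective on $\bigoplus E^c$.

For small $\delta$, the differential of the actual delay map is then injective on a narrow cone, throughout a neighborhood $\mathcal K'$ of $\mathcal K$. Also $\mu(\mathcal K')>1-\eta/8$. Unstable subspaces lie in this cone. So $d_u\le2N$, and the delay map is locally bi-Lipschitz on unstable manifolds in $\mathcal K'$.

Take $\eta_1+\eta_3<\eta/2$ in (17). The components that give no mass to $\mathcal K'$ contribute at most $\eta N/4$ to the integral. Some component that visits $\mathcal K'$ therefore has $d_u\ge(1-\eta)N$, and the image of the limit set has at least this dimension. Adding samples cannot lower the dimension. This is the required contradiction.

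**Proof of (e): entropy.** Take $\eta_1<1/(2N)$. Use a grid of side $r$, as in Lemma 2, for the first layer. For the other layers use grids of side $r'\ll r$ satisfying (15). Let $\mathcal Q$ be the partition given by the $m$ samples of $\sum_j\hat P_j$, rounded to precision $r'$.

The cell of $\mathcal Q$ and the cells of layers $2,\dots,N$ determine the samples of $z_1$ to within $O(N(r'+\delta))$. By (4) and analyticity, the function $z$ on $[0,\tau_0]$ determines $w$ up to the sign of $(x,y)$.

By compactness, for large $m$ and small $r',\delta$, these data confine $u_1$ on the attractor to two balls of diameter below $r$. The balls meet at most $2\cdot2^4=32$ cubes. Thus

$$
h_\mu(F,\mathcal P)\le h_\mu(F,\mathcal Q)+\sum_{j\ge2}h_j+\ln32 .
$$

By (13) and (15), $h_\mu(F,\mathcal Q)\ge5-2\eta_1N-\ln32>0$. ∎

The analysis leads to the following conclusions.

1. Two classical sublattices with Landau–Lifshitz damping and a single pump frequency are enough for chaos on an open set of parameters. The Suhl equations give the same conclusion on either resonance branch. No stable periodic regime exists in the trapping region.
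2. The chaos is extensive. Its dimension, entropy, and number of positive exponents grow linearly with the number of layers, at a coupling strength independent of that number.
3. The spikes have irregular periods. Their time scale is set by the more weakly damped mode and can be arbitrarily long compared with the inverse resonance linewidth.
4. The high dimension is present in the total absorbed power. The deterministic, high-dimensional character of the signal inferred in [5] is thus a theorem for these models, and its dimension can exceed any given bound.
5. The smallness thresholds have not been estimated, so we do not claim that the crystal of [5] lies in the parameter region found. Model I concerns the upper branch near the spin-flop field. Model II covers the lower branch used in that experiment, but it is a mode truncation. The saw-tooth regime and the measured values of the correlation dimension are not derived here.
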